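\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Perc}{\mathrm{Perc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Percolation on the upper invariant measure of the contact process in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the nearest-neighbour contact process on $\Z^d$, infected sites recover at rate~1 and infect each neighbour at rate $\lambda/(2d)$. Let $\lambda_c(d)$ be the threshold for survival, and let $\lambda_p(d)$ be the threshold for site percolation of the infected set under the upper invariant measure. Liggett and Steif asked whether $\lambda_c(d)<\lambda_p(d)$. We prove that, as $d\to\infty$, $2d(\lambda_c(d)-1)$ converges to~$1$, while the lower limit of $2d(\lambda_p(d)-1)$ is at least $\coth(1)=1.313\ldots$ The answer is therefore positive in all sufficiently high dimensions. We also answer their companion question, negatively and in every dimension: a non-trivial upper invariant measure is never stochastically dominated by a product measure whose density is below a certain absolute constant.
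\end{abstract}

{\small
\noindent\textbf{\textit{Keywords:}} Contact process $\cdot$ Upper invariant measure $\cdot$ Site percolation $\cdot$ Voter model $\cdot$ Annihilating random walks $\cdot$ Stochastic domination

\medskip
\noindent\textbf{\textit{Mathematics Subject Classification}} 60K35 $\cdot$ 82C22 $\cdot$ 82B43
}

\section{Introduction}

The \emph{contact process} is an interacting particle system that models the spread of an infection. It goes back to Harris~\cite{Har74}, and its basic theory can be found in~\cite{Lig85,Lig99}. Each site of $\Z^d$ is healthy (state~0) or infected (state~1). An infected site recovers at rate~1 and passes the infection to each of its $2d$ nearest neighbours at rate $\lambda/(2d)$.

When all sites are initially infected, the law of the process converges to a stationary measure $\nu_\lambda$, the \emph{upper invariant measure}. There is a critical value $\lambda_c(d)\in(1,\infty)$ such that $\nu_\lambda$ is trivial for $\lambda<\lambda_c(d)$ and has a positive density of infected sites for $\lambda>\lambda_c(d)$. This density tends to zero as $\lambda\downarrow\lambda_c(d)$, by~\cite{BG90}.

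We are interested in the connectivity of the infected set. Let $\Perc$ be the set of $\xi\in\{0,1\}^{\Z^d}$ for which $\{x:\xi(x)=1\}$ contains an infinite nearest-neighbour cluster, and put
$$\lambda_p(d):=\sup\{\lambda:\nu_\lambda(\Perc)=0\}.$$
Clearly $\lambda_c(d)\le\lambda_p(d)$. Liggett and Steif~\cite{LS06} proved that $\lambda_p(d)<\infty$ for $d\ge2$. They also asked the following two questions, in which $\pi_p$ is the product Bernoulli($p$) measure.
\begin{itemize}
\item[\textbf{(Q1)}] Is there, for each $p\in(0,1)$, some $\lambda>\lambda_c(d)$ such that $\pi_p$ stochastically dominates~$\nu_\lambda$?
\item[\textbf{(Q2)}] For $d\ge2$, is $\lambda_c(d)<\lambda_p(d)$?
\end{itemize}
A positive answer to the first would give a positive answer to the second.

The closest earlier result is due to R\'ath and Valesin~\cite{RV22}, who proved the strict inequality for the spread-out contact process with large range. There the two thresholds have different limits as the range grows. They record both questions as open, and explain that their method does not settle \textbf{(Q2)} even in high dimensions, because it would require control of the correlations of $\nu_\lambda$ for $\lambda$ very close to $\lambda_c$.

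In this work we obtain such control, and separate the two thresholds at order $1/d$. Our main result is the following.

\begin{theorem}\label{thm_main}
The thresholds of the nearest-neighbour contact process on $\Z^d$ satisfy
$$\lim_{d\to\infty}2d\,(\lambda_c(d)-1)=1\qquad\text{and}\qquad\liminf_{d\to\infty}2d\,(\lambda_p(d)-1)\ge\coth(1)=\frac{e^2+1}{e^2-1}.$$
\end{theorem}

Since $\coth(1)>1$, this answers \textbf{(Q2)} in high dimensions.

\begin{corollary}\label{cor_main}
There exists $d_0$ such that $\lambda_c(d)<\lambda_p(d)$ for all $d\ge d_0$.
\end{corollary}

Our approach to $\lambda_p$ comes from the work of Astoquillca, Severo, Szab\'o and Valesin~\cite{ASSV24} on the voter model with fast stirring. They use dual random walks and annihilation to compare a strongly correlated stationary measure with a simpler one on sparse sets, at a small cost per site, and they absorb that cost in a multiscale renormalization. Two further ingredients are needed here. First, the dual of the contact process branches. We remove the branching in Proposition~\ref{prop_comparison}, which bounds all correlation functions of the near-critical contact process by those of a voter model. Second, at density of order $1/d$ the correlations between neighbours cannot be neglected. The decorrelation inequality of Lemma~\ref{lemma_decorrelation} keeps track of them, and this is the origin of the constant $\coth(1)$.

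The comparison cannot be replaced by stochastic domination, because the answer to \textbf{(Q1)} is negative.

\begin{theorem}\label{thm_domination}
There is an absolute constant $p_0>0$ such that, for every $d\ge1$, every $\lambda>\lambda_c(d)$ and every $p<p_0$, the measure $\nu_\lambda$ is not stochastically dominated by $\pi_p$.
\end{theorem}

We do not compute $d_0$, and \textbf{(Q2)} remains open in low dimensions. We expect that $2d(\lambda_p(d)-1)$ converges to $\coth(1)$, but only the lower bound is proved here.

\subsection{Related work and organization of the paper}

Van den Berg~\cite{vdB11} proved that the percolation transition of $\nu_\lambda$ is sharp for $d=2$. On regular trees, Fernley and Jacob~\cite{FJ26} recently showed that the percolation threshold exceeds the threshold for global survival. High-dimensional asymptotics for other strongly correlated percolation models were obtained in~\cite{Szn11,DR15}. The annihilation method and the renormalization scheme used in~\cite{ASSV24} originate in~\cite{RV17} and in~\cite{Szn12,Rat15}, respectively.

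The bound $\lambda_c(d)\ge2d/(2d-1)$ is due to Harris~\cite{Har74}. The upper bounds of Griffeath~\cite{Gri83} and Xue~\cite{Xue18} both give $\limsup 2d(\lambda_c(d)-1)\le2$, which is not enough for Corollary~\ref{cor_main}. The first correction to the critical value is known for spread-out contact processes~\cite{DP99,HS05} and for oriented percolation~\cite{CD83,Kaw25}; we are not aware of an earlier proof for the nearest-neighbour contact process. Our proof counts paths and uses a second moment, as in~\cite{Gri83,CD83}, but over long time steps.

Section~\ref{s_prelim} collects facts about the contact process and random walks, and describes the renormalization scheme. The comparison with the voter model is proved in Section~\ref{s_comparison} and the decorrelation inequality in Section~\ref{s_decorrelation}. They are combined in Section~\ref{s_noperc} to bound $\lambda_p$ from below. Section~\ref{s_survival} bounds $\lambda_c$ from above and completes the proof of Theorem~\ref{thm_main}. Theorem~\ref{thm_domination} is proved in Section~\ref{s_domination}, and the random walk estimates in the Appendix.

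\section{Preliminaries}\label{s_prelim}

Throughout the paper,
$$n:=2d,\qquad\chi:=\frac{e^2-1}{2},\qquad\text{so that}\qquad1+\frac1\chi=\coth(1).$$
The positive constants $c,C$ may change from line to line. They may depend on parameters that have been declared fixed, but never on $d$. The notation $o(1)$ refers to $d\to\infty$.

We write $|x|$ and $|x|_1$ for the $\ell^\infty$- and $\ell^1$-norms, $x\sim y$ if $|x-y|_1=1$, and $e_1$ for the first unit vector. Configurations are identified with subsets of $\Z^d$. For a measure $\mu$ on $\{0,1\}^{\Z^d}$ and a finite set $A$, we write
$$\mu[A]:=\mu(\xi:\xi\equiv1\text{ on }A).$$

\subsection{The model}

\noindent\textbf{Graphical construction.} Place recovery marks at rate~1 on each site, and arrows at rate $\lambda/n$ on each directed edge, according to independent Poisson processes. We write $(x,s)\leadsto(y,t)$ if one can go from $(x,s)$ to $(y,t)$ by moving forward in time and along arrows without meeting a recovery mark. The process started from $\eta$ is
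$$\xi^\eta_t:=\{y:(x,0)\leadsto(y,t)\text{ for some }x\in\eta\}.$$
We abbreviate $\xi^x_t=\xi^{\{x\}}_t$ and $\xi_t=\xi^{\Z^d}_t$, and set
$$\rho_t(A):=\Prob(A\subseteq\xi_t),\qquad\rho_t:=\rho_t(\{0\}),\qquad\tau_t(x):=\Prob(x\in\xi^0_t),\qquad\psi_t:=\tau_t*\tau_t.$$
Let $p_t(x)$ be the transition function of the rate-1 simple random walk started at the origin. We use the following known facts. Property \textbf{(D)} is proved in~\cite[Section~3]{BHK06} (see also~\cite{Lig06}), and the others can be found in~\cite{Lig85,Lig99}.
\begin{itemize}
\item[\textbf{(A)}] The law of the marks is invariant under reversing both time and arrows. For finite $A$, $\rho_t(A)$ decreases to $\nu_\lambda[A]$ as $t\to\infty$.
\item[\textbf{(B)}] We have $\tau_t(x)\le e^{(\lambda-1)t}p_{\lambda t}(x)$, and $|\xi^0_t|$ is dominated by a Yule process of rate $\lambda$.
\item[\textbf{(C)}] Bounded functions that are increasing in the arrows and decreasing in the recovery marks are positively correlated. In particular, $\xi^\eta_t$ and $\nu_\lambda$ are positively associated.
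\item[\textbf{(D)}] For every $x$ and $t>0$, the law of $\xi_t$ given $\{\xi_t(x)=0\}$ is positively associated.
\item[\textbf{(E)}] We have $\lambda_c(d)\ge n/(n-1)$.
\end{itemize}
With $A^{x\to y}:=(A\setminus\{x\})\cup\{y\}$, the forward equation for the correlation functions is
\begin{equation}\label{eq_hierarchy}
\frac{\mathrm d}{\mathrm dt}\rho_t(A)=-|A|\,\rho_t(A)+\frac\lambda n\sum_{x\in A}\sum_{y\sim x}\big(\rho_t(A^{x\to y})-\rho_t(A\cup\{y\})\big).
\end{equation}

We also need a standard martingale bound on covariances. When two configurations $\zeta,\zeta'$ evolve with the same marks, the site $z$ flips simultaneously in both at rate
$$\mathsf c(z,\zeta,\zeta'):=\zeta(z)\zeta'(z)+\frac\lambda n(1-\zeta(z))(1-\zeta'(z))\sum_{w\sim z}\zeta(w)\zeta'(w).$$

\begin{lemma}\label{lemma_cov}
For all $\eta,\eta'\subseteq\Z^d$, $x,y\in\Z^d$ and $t\ge0$,
$$0\le\Cov\big(\xi^\eta_t(x),\xi^{\eta'}_t(y)\big)\le\int_0^t\sum_z\E\big[\mathsf c(z,\xi^\eta_s,\xi^{\eta'}_s)\big]\,\tau_{t-s}(x-z)\,\tau_{t-s}(y-z)\,\mathrm ds.$$
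\end{lemma}
\begin{proof}
Condition the two variables on the marks up to time $s$. This gives two bounded, purely discontinuous martingales, and the covariance is the expected sum of the products of their jumps. They jump together only when a mark flips the same site $z$ in both processes, and then they jump in the same direction. Adding $z$ to the configuration at time $s$ can affect the state of $x$ at time $t$ only if $(z,s)\leadsto(x,t)$. So the two jumps have sizes at most $\tau_{t-s}(x-z)$ and $\tau_{t-s}(y-z)$.
\end{proof}

\noindent\textbf{Coalescing random walks.} For finite $A$, let $S_t(A)$ be the set of positions at time $t$ of rate-1 coalescing simple random walks started from the points of $A$. This chain has generator
$$\mathcal L_{\mathrm{coal}}f(A)=\frac1n\sum_{x\in A}\sum_{y\sim x}\big(f(A^{x\to y})-f(A)\big).$$
Put $|S_\infty(A)|:=\lim_t|S_t(A)|$. For $d\ge3$, the extremal stationary measure $\mu_\alpha$ of the voter model with density $\alpha$ is given by (see~\cite[Chapter~V]{Lig85})
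\begin{equation}\label{eq_voter}
\mu_\alpha[A]=\E\big[\alpha^{|S_\infty(A)|}\big].
\end{equation}

\noindent\textbf{Random walk estimates.} Let $D^{*j}$ be the distribution of simple random walk after $j$ steps. Let $h(x)$ be the probability that the walk ever visits $x$. This is also the probability that two independent continuous-time walks started from $0$ and $x$ ever meet. The following bounds are classical; since we need them uniformly in $d$, we prove them in the Appendix.

\begin{lemma}\label{lemma_rw}
For $d\ge5$ and $x\ne0$,
\begin{align}
&\sum_{j\ge1}\|D^{*j}\|_\infty\le\frac Cn,\qquad\sum_{j\ge2}D^{*j}(x)\le\frac C{n^2},\label{eq_rw1}\\
&h(x)\le\frac C{|x|},\qquad h(x)\le\frac C{n^8}\quad\text{if }|x|_1\ge16,\label{eq_rw2}\\
&p_t(x)\le p_t(0)\le e^{-3(t\wedge d)/4},\qquad p_t(e_1)\le\frac tn\,p_t(0).\label{eq_rw3}
\end{align}
\end{lemma}

Suppose now that $\lambda=1+\theta/n$ with $\theta\in(1,2]$. By \textbf{(B)},
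\begin{equation}\label{eq_psi}
\psi_s(x)\le e^{4s/n}\,p_{2\lambda s}(x).
\end{equation}
Applying~\eqref{eq_rw3} separately for $2\lambda s\le d$ and $2\lambda s>d$, we get, for large $d$,
\begin{equation}\label{eq_psi_tail}
\psi_s(e_1)\le\frac Cn\,e^{-5s/4}+e^{-n/4},\qquad0\le s\le n^{3/2}.
\end{equation}
By~\eqref{eq_rw1}, $\int_0^\infty p_s(e_1)\,\mathrm ds\le1/n+C/n^2$. Using this and~\eqref{eq_psi} for $s\le\sqrt n$, and~\eqref{eq_psi_tail} for larger $s$, gives
\begin{equation}\label{eq_psi_int}
\int_0^{n^{3/2}}\psi_s(e_1)\,\mathrm ds\le\frac{1+o(1)}{2n}.
\end{equation}

\subsection{Renormalization scheme}\label{ss_renorm}

We use the scheme of~\cite{Rat15}, in the notation of~\cite{ASSV24}, and verify its properties to make the dependence on $d$ explicit. Let $B(x,r)$ be the $\ell^\infty$-ball of radius $r$ around $x$. Given $L\in\N$, let $L_j:=6^jL$. Let $T_{(k)}:=\{1,2\}^k$ and $T_N:=\bigcup_{k=0}^NT_{(k)}$. The children of $m\in T_{(k)}$ are denoted $m_1,m_2$.

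\begin{definition}
A map $\mathcal T:T_N\to\Z^d$ is a \emph{proper embedding} if it sends the root to $0$, maps $T_{(k)}$ into $L_{N-k}\Z^d$ for $0\le k\le N$, and satisfies
$$|\mathcal T(m_i)-\mathcal T(m)|=i\,L_{N-k}\qquad\text{for }k<N,\ m\in T_{(k)},\ i=1,2.$$
The set of proper embeddings is denoted by $\mathcal P_N$.
\end{definition}

\noindent\textbf{Counting.} Given the image of a vertex, each child has at most $25^d$ possible images. Hence
\begin{equation}\label{eq_count}
|\mathcal P_N|\le(625^d)^{2^N}.
\end{equation}

\noindent\textbf{Embedding along a path.} If $\gamma$ is an unbounded nearest-neighbour path started at $0$, then
\begin{equation}\label{eq_embed}
\text{there is }\mathcal T\in\mathcal P_N\text{ such that }\gamma\text{ visits }B(\mathcal T(m),L/2)\text{ for every }m\in T_{(N)}.
\end{equation}
Indeed, if $\gamma$ visits $B(x,L_j/2)$ with $x\in L_j\Z^d$ and $j\ge1$, then it hits the spheres of radii $L_j$ and $2L_j$ around $x$. Rounding the two hitting points to $L_{j-1}\Z^d$ keeps them on these spheres and moves them by at most $L_{j-1}/2$. So~\eqref{eq_embed} follows by induction.

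\medskip
\noindent\textbf{Separation of the leaves.} Fix $m\in T_{(N)}$ and $1\le j\le N$. There are $2^{j-1}$ leaves $m'$ whose last common ancestor with $m$ lies in $T_{(N-j)}$. For each of them,
$$|\mathcal T(m)-\mathcal T(m')|\ge L_j-4(L_1+\dots+L_{j-1})\ge L_j/5+2L.$$
Therefore
\begin{equation}\label{eq_spread}
\sum_{m'\in T_{(N)}\setminus\{m\}}\frac1{\mathrm{dist}\big(B(\mathcal T(m),L),B(\mathcal T(m'),L)\big)}\le\sum_{j\ge1}\frac{5\cdot2^{j-1}}{6^jL}\le\frac2L.
\end{equation}

\section{Comparison with the voter model}\label{s_comparison}

The goal of this section is the following inequality. It holds for all finite sets at once, with no restriction on their size or shape.

\begin{proposition}\label{prop_comparison}
Fix $\theta\in(1,2]$, $b>\theta-1$ and $\varepsilon>0$, and let $\lambda=1+\theta/n$. If $d$ is large enough, then
$$\nu_\lambda[A]\le e^{\varepsilon|A|}\,\mu_{b/n}[A]\qquad\text{for every finite }A\subset\Z^d.$$
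\end{proposition}

In the rest of the section, $\lambda$ is as in the proposition. We fix $K\ge1$ with $\theta-1+1/K<b$ and set
$$t_0:=n^{2/3},\qquad t_1:=Kn,\qquad q_t:=\frac{\Cov(\xi_t(0),\xi_t(e_1))}{\rho_t}\ge0.$$
For $A=\{0\}$, equation~\eqref{eq_hierarchy} becomes
\begin{equation}\label{eq_density}
\frac{\dot\rho_t}{\rho_t}=\lambda-1-\lambda(\rho_t+q_t).
\end{equation}
A typical infected site has on average $n(\rho_t+q_t)$ infected neighbours. The next two lemmas show that this is approximately $n\rho_t+1$, and that conditioning on further infections cannot make it noticeably smaller.

\begin{lemma}\label{lemma_q}
For large $d$, we have $\rho_t\le2/n+1/t$ and $q_t\le C/n$ for $t\in(0,t_1]$. Moreover, $q_t\le(1+o(1))/n$ uniformly in $t\in[t_0,t_1]$.
\end{lemma}

\begin{lemma}\label{lemma_neighbours}
Uniformly in $t\in[t_0,t_1]$, in finite sets $A$ and in $x\in A$,
$$\sum_{y\sim x}\rho_t(A\cup\{y\})\ge\big(n\rho_t+1-o(1)\big)\,\rho_t(A).$$
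\end{lemma}

We first deduce the proposition and then prove the lemmas. We will use twice that, if $a\ge0$ and a positive function satisfies $\dot u\le u(a-u)$ on $[s,t]$, then
\begin{equation}\label{eq_logistic}
u(t)\le a+\frac1{t-s}.
\end{equation}
This holds because the right-hand side is a supersolution that is infinite at $t=s$.

\begin{proof}[Proof of Proposition~\ref{prop_comparison}]
There is a function $\delta_t\ge0$, equal to $C/n$ on $[0,t_0)$ and to $o(1/n)$ on $[t_0,t_1]$, such that
$$\frac1n\sum_{y\sim x}\rho_t(A\cup\{y\})\ge(\rho_t+q_t-\delta_t)\,\rho_t(A)\qquad\text{for all finite }A\text{ and }x\in A.$$
On $[0,t_0)$ this follows from \textbf{(C)} and Lemma~\ref{lemma_q}, and on $[t_0,t_1]$ from the two lemmas. Note that $\int_0^{t_1}\delta_t\,\mathrm dt=o(1)$. By~\eqref{eq_hierarchy} and~\eqref{eq_density},
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\rho_t(A)&=\lambda\,\mathcal L_{\mathrm{coal}}\rho_t(A)+\sum_{x\in A}\Big((\lambda-1)\rho_t(A)-\frac\lambda n\sum_{y\sim x}\rho_t(A\cup\{y\})\Big)\\
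&\le\lambda\,\mathcal L_{\mathrm{coal}}\rho_t(A)+|A|\Big(\frac{\dot\rho_t}{\rho_t}+\lambda\delta_t\Big)\rho_t(A).
\end{align*}
The coalescing chain has bounded rates on sets of at most $|A|$ points, and $\rho_0(\cdot)\equiv1$. The Feynman--Kac formula therefore gives
$$\rho_{t_1}(A)\le\E\exp\Big\{\int_0^{t_1}|S_{\lambda(t_1-t)}(A)|\Big(\frac{\dot\rho_t}{\rho_t}+\lambda\delta_t\Big)\mathrm dt\Big\}\le e^{o(1)|A|}\,\E\big[\rho_{t_1}^{|S_\infty(A)|}\big].$$
In the last step we used $\dot\rho_t\le0$ and $|S_\infty(A)|\le|S_s(A)|\le|A|$.

It remains to bound $\rho_{t_1}$. Lemma~\ref{lemma_neighbours} with $A=\{0\}$ gives $q_t\ge(1-o(1))/n$ on $[t_0,t_1]$. By~\eqref{eq_density} and~\eqref{eq_logistic}, $n\rho_{t_1}\le\theta-1+1/K+o(1)$, which is less than $b$ for large $d$. We conclude by \textbf{(A)} and~\eqref{eq_voter}.
\end{proof}

\subsection{The two-point function}

\begin{proof}[Proof of Lemma~\ref{lemma_q}]
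The bound on $\rho_t$ follows from~\eqref{eq_density} and~\eqref{eq_logistic}. The mean flip rate of a site at time $s$ is $2\rho_s+\dot\rho_s\le2\rho_s$, so Lemma~\ref{lemma_cov} gives
\begin{equation}\label{eq_q}
q_t\rho_t\le2\int_0^t\psi_s(e_1)\,\rho_{t-s}\,\mathrm ds.
\end{equation}
Since $\dot\rho\ge-\rho$, we have $\rho_{t-s}\le\min\{1,e^s\rho_t\}$. With~\eqref{eq_psi_tail}, this yields $q_t\rho_t\le C\rho_t/n+2t_1e^{-n/4}$ for $t\le t_1$. Hence, as long as $\rho_t\ge n^{-2}$, we have $q_t\le C/n$ and
$$\frac{\mathrm d}{\mathrm dt}\frac1{\rho_t}\le2+\frac Cn\cdot\frac1{\rho_t},\qquad\text{so that}\qquad\frac1{\rho_t}\le(1+2t)e^{Ct/n}\le Cn.$$
For large $d$, therefore, $\rho_t$ does not reach $n^{-2}$ by time $t_1$. Thus $\rho_t\ge c/n$ and $q_t\le C/n$ on all of $[0,t_1]$.

Now~\eqref{eq_density} gives $|\dot\rho_t/\rho_t|\le Cn^{-2/3}$ on $[t_0/2,t_1]$. So $\rho_{t-s}\le(1+o(1))\rho_t$ for $t\in[t_0,t_1]$ and $s\le\sqrt n$. By~\eqref{eq_psi_tail}, the range $s>\sqrt n$ contributes at most $Ce^{-\sqrt n}=o(\rho_t/n)$ to~\eqref{eq_q}. The last claim now follows from~\eqref{eq_psi_int}.
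\end{proof}

\subsection{The neighbours of an infected site}

The term $1$ in Lemma~\ref{lemma_neighbours} has a simple explanation. Suppose that $x$ was infected $r$ time units ago. The neighbour that infected it has not yet recovered with probability $e^{-r}$. The mean number of neighbours that $x$ has infected and that have not yet recovered is about $1-e^{-r}$. The sum does not depend on $r$, so we need not know how the conditioning affects the law of $r$.

\begin{proof}[Proof of Lemma~\ref{lemma_neighbours}]
Fix $R\ge1$. Let $F(\xi):=\mathbf 1\{A\subseteq\xi\}$ and $G(\xi):=\sum_{z\sim x}\xi(z)$, so that the sum to be bounded is $\E[(FG)(\xi_t)]$. Let $Q_rH(\eta)$ be the expectation of $H$ at time $r$ for the process that starts from $\eta\cup\{x\}$ and ignores the recovery marks at $x$.

Suppose that $H$ is bounded and vanishes on $\{\xi(x)=0\}$. If $\xi_t(x)=1$, then either $x$ is infected throughout $[t-R,t]$, or there is a last time $t-r$ in this interval at which some neighbour $y$ changes its state to $1$. Consequently,
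\begin{equation}\label{eq_last}
\begin{aligned}
\E[H(\xi_t)]={}&e^{-R}\,\E\big[\xi_{t-R}(x)\,Q_RH(\xi_{t-R})\big]\\
&+\frac\lambda n\sum_{y\sim x}\int_0^Re^{-r}\,\E\big[(1-\xi_{t-r}(x))\,\xi_{t-r}(y)\,Q_rH(\xi_{t-r})\big]\,\mathrm dr.
\end{aligned}
\end{equation}
Take $H=FG$. By \textbf{(C)}, $Q_r(FG)\ge Q_rF\cdot Q_rG$. In the first term of~\eqref{eq_last}, apply \textbf{(C)} to the increasing functions $\xi(x)Q_RF(\xi)$ and $Q_RG(\xi)$. In the integrand, apply \textbf{(D)} to the increasing functions $\xi(y)Q_rF(\xi)$ and $Q_rG(\xi\cup\{y\})$. Comparing the result with~\eqref{eq_last} for $H=F$, we obtain
\begin{equation}\label{eq_J}
\E[(FG)(\xi_t)]\ge\rho_t(A)\cdot\inf J(r,Y),\quad\text{where}\quad J(r,Y):=\E\big[(1-\xi_{t-r}(x))\,Q_rG(\xi_{t-r}\cup Y)\big].
\end{equation}
The infimum is over the pair $(R,\varnothing)$ and the pairs $(r,\{y\})$ with $r\le R$ and $y\sim x$. It does not involve $A$.

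Fix such a pair, write $s=t-r$, and realize $Q_r$ with the marks in $[s,t]$. For $z\sim x$ with $z\notin Y$, let $V_z$ be the event that there is an arrow from $x$ to $z$ in $[s,t]$ and no recovery mark at $z$ between that arrow and time $t$. For $z\in Y$, let $V_z$ be the event that $z$ has no recovery mark in $[s,t]$. On $\{\xi_t(z)=1\}\cup V_z$, the site $z$ is infected at the final time in the process that defines $Q_rG(\xi_s\cup Y)$. Since $V_z$ is independent of $\xi_s$,
\begin{equation}\label{eq_J2}
J(r,Y)\ge\sum_{z\sim x}\Big(\rho_t-\Prob(\xi_s(x)=\xi_t(z)=1)+(1-\rho_s)\Prob(V_z)-\Prob(V_z,\,\xi_t(z)=1)\Big).
\end{equation}
We estimate the last three terms, using that $\rho_t\le\rho_s\le Cn^{-2/3}$ by Lemma~\ref{lemma_q}.

First, by \textbf{(C)} applied with the event that $x$ has no recovery mark in $[s,t]$,
$$\Prob(\xi_s(x)=\xi_t(z)=1)\le e^R\rho_t(\{x,z\})=e^R\rho_t(\rho_t+q_t)\le Cn^{-4/3}.$$
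Second, $\Prob(V_z)=e^{-r}$ for $z\in Y$, while for $z\notin Y$,
$$\frac{1-e^{-r}}{n+1}\le\Prob(V_z)=\frac\lambda{n+\lambda}\big(1-e^{-(1+\lambda/n)r}\big)\le\frac2n.$$
So $\sum_{z\sim x}\Prob(V_z)\ge1-e^{-R}-2/n$ for each of our pairs $(r,Y)$.

Third, let $Z$ be the number of sites $w$ with $(w,s)\leadsto(z,t)$. By \textbf{(A)} and \textbf{(B)}, $\E[Z^2]\le C$. A union bound over these sites and the Cauchy--Schwarz inequality give
$$\Prob(V_z,\,\xi_t(z)=1)\le\rho_s\,\E[Z\mathbf 1_{V_z}]\le Cn^{-2/3}\,\Prob(V_z)^{1/2}.$$
The sum of the right-hand side over $z\sim x$ is at most $Cn^{-1/6}$.

Thus $J(r,Y)\ge n\rho_t+1-e^{-R}-Cn^{-1/6}$. As $R$ is arbitrary, the lemma follows from~\eqref{eq_J}.
\end{proof}

\section{Decorrelation inequality}\label{s_decorrelation}

We now bound the correlation functions of the voter model at density of order $1/n$. Two sites $x,y$ are called \emph{close} if $|x-y|_1<16$, and \emph{distant} otherwise.

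\begin{definition}\label{def_sparse}
A finite set $A\subset\Z^d$ is \emph{$\Delta$-sparse} if
\begin{enumerate}
\item the subgraph of $\Z^d$ induced by $A$ is a disjoint union of paths;
\item every point of $A$ is close to at most $\Delta$ other points of $A$;
\item for every $x\in A$, the sum of $h(y-x)$ over all $y\in A$ distant from $x$ is at most $n^{-4}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma_decorrelation}
Fix $b\in(0,1/\chi)$ and $\Delta\in\N$. There exists $\kappa=\kappa(b)\in(0,1)$ such that, for large $d$,
$$\mu_{b/n}[A]\le(\kappa/n)^{|A|}\qquad\text{for every $\Delta$-sparse set }A.$$
\end{lemma}

We first encode the meetings of the walkers in a random forest and bound the probability of each forest. We then sum over forests.

\subsection{Annihilation and the forest of meetings}

Run coalescing walks from a $\Delta$-sparse set $A$. Each walker is named after its starting point and is initially \emph{alive}. When a living walker $x$ jumps onto a living walker $y$, we draw a \emph{link} $x\to y$, with tail $x$ and head $y$, and kill $x$. If the sites $x$ and $y$ are distant, we kill $y$ as well. This is the annihilation rule of~\cite{RV17,ASSV24}, applied only to distant pairs.

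Let $\mathcal R$ be the set of walkers that are never killed. Living walkers occupy distinct sites, so $|\mathcal R|\le|S_\infty(A)|$, and
\begin{equation}\label{eq_R}
\mu_{b/n}[A]\le\E\big[(b/n)^{|\mathcal R|}\big].
\end{equation}
Living walkers move independently. We may thus construct the links from independent rate-1 walks $(X^x)_{x\in A}$, where $X^x$ starts at $x$ and is followed until $x$ is killed.

We give each link $x\to y$ a type:
\begin{itemize}
\item type~1 if it is created by the first jump of $x$, before the first jump of $y$;
\item type~2 if $x,y$ are close and the link is not of type~1;
\item type~3 if $x,y$ are distant.
\end{itemize}
Each point has at most one outgoing link, and creation times increase along consecutive links. So the typed links form a rooted forest $\mathcal F$ on $A$, which determines $\mathcal R$. The head of a link of type~3 has no outgoing link, and links of type~3 are pairwise vertex-disjoint.

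Links of type~1 join nearest neighbours. Their connected components therefore cut the paths of $A$ into \emph{intervals}, some of which may be single points. Each interval has exactly one point with no outgoing link of type~1, called its \emph{top}, and all its links of type~1 point towards the top.

Fix a possible value $\mathsf F$ of $\mathcal F$, with $a_i$ links of type $i$. Let $W$ be the set of endpoints of links of types~2 and~3. For an interval $I$ with $k$ points whose top is the $i$th point, set
$$\omega(I):=\frac1{(i-1)!\,(k-i)!}\times\begin{cases}1&\text{if the top belongs to }W,\\1/k&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{lemma_forest}
For $d\ge5$,
$$\Prob(\mathcal F=\mathsf F)\le n^{-a_1}\prod_I\omega(I)\cdot\big(Cn^{-1-1/(2\Delta)}\big)^{a_2}\prod_{x\to y\text{ of type }3}\big(n\,h(y-x)\big).$$
\end{lemma}
\begin{proof}
Let $U$ be the set of tops that belong to $W$. It contains all tails of links of type~2 and both ends of all links of type~3. We describe two consequences of $\{\mathcal F=\mathsf F\}$. The first involves only $(X^x)_{x\notin U}$ and the second only $(X^x)_{x\in U}$, so they are independent.

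\emph{Links of type~1.} For every such link $x\to y$, the first jump of $X^x$ must lead to $y$. If $y\notin U$, we also record that it precedes the first jump of $X^y$. The first-jump times are i.i.d.\ and independent of the directions, so these requirements have probability $n^{-a_1}\prod_I\omega(I)$.

\emph{Links of types~2 and~3.} Put $\tilde X^y:=X^y$ for $y\in U$, and $\tilde X^y\equiv y$ for $y\in W\setminus U$. A walker in $W\setminus U$ is killed at its first jump, so every $y\in W$ follows $\tilde X^y$ while alive. We use two estimates.
\begin{itemize}
\item[(i)] Given any deterministic trajectory, a walk with any starting point jumps onto it at some time with probability at most
$$\int_0^\infty\|p_t*D\|_\infty\,\mathrm dt\le\sum_{j\ge1}\|D^{*j}\|_\infty\le C/n.$$
\item[(ii)] A link $x\to y$ of type~2 requires the simple random walk $X^x-\tilde X^y$, which starts at $x-y\ne0$, to be at the origin after two or more steps. By~\eqref{eq_rw1} this has probability at most $C/n^2$. A link of type~3 requires $X^x$ and $X^y$ to meet, which has probability $h(y-x)$.
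\end{itemize}

Choose a maximal family $\mathcal M$ of links of type~2 that are vertex-disjoint from each other and from all links of type~3. Every link of type~2 shares an endpoint with a link that is in $\mathcal M$ or of type~3. Each point belongs to at most $\Delta$ links of type~2. Hence
\begin{equation}\label{eq_matching}
a_2\le2\Delta\,(|\mathcal M|+a_3).
\end{equation}
Partition $W$ into \emph{units}: the two ends of a link in $\mathcal M$ or of type~3 form one unit, and every other point is a unit by itself. The remaining links of type~2 form a rooted forest on the units. If a unit with internal link $x\to y$ has an outgoing link in this forest, that link starts at $y$ and is created after $x\to y$.

To each unit we attach the following event. Its internal link, if it has one, satisfies the requirement in~(ii); and afterwards, if it has an outgoing link $y\to z$ of type~2, the walk $X^y$ jumps onto $\tilde X^z$. This event depends only on the walks of the unit and of its parent unit. Condition on all walks outside the unit. By the strong Markov property at the first time the requirement in~(ii) is met, the event has probability at most the bound in~(ii) for the internal link times the bound in~(i) for the outgoing link.

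Integrate out the units one at a time, from the leaves to the roots. The probability that all these events occur is at most
$$(C/n)^{a_2}\,n^{-|\mathcal M|}\prod_{x\to y\text{ of type }3}h(y-x).$$
By~\eqref{eq_matching}, $n^{-|\mathcal M|}\le n^{a_3-a_2/(2\Delta)}$, and the lemma follows.
\end{proof}

\subsection{Summation over forests}

\begin{proof}[Proof of Lemma~\ref{lemma_decorrelation}]
Let $c_k:=2^{k-1}/k!$. Since $\sum_{k\ge1}c_k=\chi$ and $b\chi<1$, we can choose $\kappa\in(0,1)$ with
\begin{equation}\label{eq_kappa}
b\sum_{k\ge1}c_k\kappa^{-k}<1.
\end{equation}
Set $\beta:=n^{-1/(4\Delta)}$. As $|A|=|\mathcal R|+a_1+a_2+2a_3$, inequality~\eqref{eq_R} and Lemma~\ref{lemma_forest} give
\begin{equation}\label{eq_sum}
n^{|A|}\mu_{b/n}[A]\le\sum_{\mathsf F}b^{|\mathcal R|}\prod_I\omega(I)\cdot(C\beta^2)^{a_2}\prod_{x\to y\text{ of type }3}\big(n^3h(y-x)\big).
\end{equation}
For each link of type~2 or~3, assign a factor $\beta$ to its head and the rest of its weight to its tail. The tail thus receives $C\beta$ or $n^3h(y-x)/\beta$.

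A forest is determined by its intervals, their tops, and the outgoing links of the tops. Fix the intervals and tops, and consider the top of an interval with $k$ points. Apart from the factorials in $\omega(I)$, its contribution is as follows.
\begin{itemize}
\item If it is not in $W$, then it is in $\mathcal R$ and contributes $b/k$.
\item If it is in $W$ and has no outgoing link, then it is the head of a link of type~2 or~3. Since $b<1$, it contributes at most $\beta$.
\item If it has an outgoing link, we sum over the head of that link. By Definition~\ref{def_sparse}, the total is at most $C\Delta\beta+1/(n\beta)\le C\beta$.
\end{itemize}
All other factors $\beta$ are bounded by~1. Next we sum over the position of the top, using $\sum_{i=1}^k\frac1{(i-1)!(k-i)!}=kc_k$. We find that~\eqref{eq_sum} is at most
$$\sum\prod_Iw_{|I|},\qquad w_k:=c_k\,(b+C\beta k),$$
where the sum is over all partitions of $A$ into intervals.

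This sum factorizes over the paths of $A$. The factor $z_j$ of a path with $j$ points satisfies $z_0=1$ and $z_j=\sum_{k=1}^jw_kz_{j-k}$. Since $\beta\to0$, it follows from~\eqref{eq_kappa} that $\sum_kw_k\kappa^{-k}\le1$ for large $d$. By induction $z_j\le\kappa^j$, which proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}: No percolation for $\theta<\coth(1)$ and $d$ large}\label{s_noperc}

We prove a criterion that involves only correlation functions.

\begin{proposition}\label{prop_noperc}
For every $b\in(0,1/\chi)$ there exists $\varepsilon>0$ such that the following holds for large $d$. If $\mu$ is a translation-invariant probability measure on $\{0,1\}^{\Z^d}$ and $\mu[A]\le e^{\varepsilon|A|}\mu_{b/n}[A]$ for all finite $A$, then $\mu(\Perc)=0$.
\end{proposition}

\begin{proof}
Take $\kappa$ from Lemma~\ref{lemma_decorrelation}, with $\Delta=110$, and choose $\varepsilon>0$ such that $\sigma:=e^\varepsilon\kappa<1$. Define the \emph{weight} of a finite set $A$ to be $(\sigma/n)^{|A|}$. If $A$ is $110$-sparse, its weight is an upper bound for $\mu[A]$. We will find sparse sets inside any infinite cluster, and show that the total weight of the possible choices is small. Set
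$$\ell:=\lceil(\log n)^2\rceil,\qquad M:=n^2,\qquad L:=n^8.$$
All the estimates below are for large $d$.

\medskip
\noindent\textbf{Pieces.} A self-avoiding nearest-neighbour path is \emph{induced} if only consecutive points of it are neighbours. A step of a path is \emph{repeated} if it is along the same coordinate axis as an earlier step of that path. A \emph{piece} is an induced path $(x_0,\dots,x_j)$ that ends at the first moment when it has made either $\ell$ steps or $20$ repeated steps.

The non-repeated steps of a piece use distinct axes, so $|x_i-x_{i'}|_1\ge|i-i'|-40$. Hence each point of a piece is close to at most $110$ of its other points.

A simple random walk from $x_0$ begins with a given piece of $j$ steps with probability $n^{-j}$, and these events are disjoint for different pieces. Each of the first $\ell$ steps of the walk is repeated with conditional probability at most $\ell/d$. So the total weight of the pieces that start at a given site is at most
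\begin{equation}\label{eq_piece}
\frac1n\Big(\sigma^\ell+\binom\ell{20}\Big(\frac\ell d\Big)^{20}\Big)\le n^{-20}.
\end{equation}

\noindent\textbf{Chains.} A \emph{chain} is a sequence of $M$ pieces with two properties: points of different pieces are distant, and each piece after the first starts within $\ell^1$-distance $16$ of the preceding piece. A chain has at most $n^3$ points and diameter at most $n^3$. Given one piece, the next has at most $(\ell+1)(n+1)^{16}\le n^{17}$ possible starting points. By~\eqref{eq_piece},
\begin{equation}\label{eq_chain}
\text{the chains that start at a given site have total weight at most }n^{-3M}.
\end{equation}

An infinite induced path $\gamma$ contains a chain starting at any prescribed point of $\gamma$. Indeed, follow $\gamma$ from that point until a piece is completed. Then find the last point of $\gamma$ that is close to some point of this piece, start the next piece at its successor, and repeat. From that successor onwards, $\gamma$ is distant from the completed piece, so the result is a chain.

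\medskip
\noindent\textbf{Renormalization.} Let $\mathcal T\in\mathcal P_N$. For each $m\in T_{(N)}$ take any chain that starts in $B(\mathcal T(m),L/2)$; it is contained in $B(\mathcal T(m),L)$. We claim that the union $A$ of these $2^N$ chains is $110$-sparse. By~\eqref{eq_spread}, points of different chains are distant, so the first two conditions of Definition~\ref{def_sparse} hold. By~\eqref{eq_rw2} and~\eqref{eq_spread}, the sum in the third condition is at most
$$n^3\cdot\frac C{n^8}+n^3\cdot\frac{2C}L\le n^{-4}.$$
The first term accounts for the chain containing $x$, and the second for all other chains.

Suppose that the origin lies in an infinite cluster of $\xi$. That cluster contains an infinite path $\gamma$ from the origin which is a geodesic for its graph distance, and such a path is induced. By~\eqref{eq_embed}, for every $N$ the path $\gamma$ contains a set $A$ of the form just described. A union bound, with~\eqref{eq_count} and~\eqref{eq_chain}, gives
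$$\mu(0\text{ lies in an infinite cluster})\le\big(625^d\,(L+1)^d\,n^{-3M}\big)^{2^N}\le2^{-2^N}.$$
Letting $N\to\infty$ and using translation invariance, we get $\mu(\Perc)=0$.
\end{proof}

\begin{proof}[Proof of the lower bound on $\lambda_p$]
Fix $\theta\in(1,1+1/\chi)$ and $b\in(\theta-1,1/\chi)$, and take $\varepsilon$ from Proposition~\ref{prop_noperc}. For large $d$, Proposition~\ref{prop_comparison} shows that $\nu_{1+\theta/n}$ satisfies the hypothesis of Proposition~\ref{prop_noperc}. Hence $\lambda_p(d)\ge1+\theta/n$. Now let $\theta\uparrow\coth(1)$.
\end{proof}

\begin{remark}
Proposition~\ref{prop_noperc} also applies to $\mu_{b/n}$ itself. The critical density $\alpha_c(d)$ of nearest-neighbour voter model percolation, shown in~\cite{RV17} to be positive for $d\ge5$, therefore satisfies $\liminf_{d\to\infty}d\,\alpha_c(d)\ge1/(e^2-1)$.
\end{remark}

\section{Proof of Theorem~\ref{thm_main}: Survival for $\theta>1$ and $d$ large}\label{s_survival}

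Fix $\theta\in(1,2]$ and let $\lambda=1+\theta/n$. We show that the process survives for large $d$. Together with \textbf{(E)}, this gives $n(\lambda_c(d)-1)\to1$. Define
$$\mathsf m_t:=\E|\xi^0_t|,\qquad I_t(u):=\E|\xi^0_t\cap\xi^u_t|=\sum_x\Prob\big(\{x,x+u\}\subseteq\xi^0_t\big),$$
where the last equality follows from \textbf{(A)} and translation invariance. Since $\sum_z\mathsf c(z,\zeta,\zeta')\le(1+\lambda)|\zeta\cap\zeta'|$, Lemma~\ref{lemma_cov} gives
\begin{equation}\label{eq_Gamma}
0\le\Gamma_t(u,v):=\sum_x\Cov\big(\xi^0_t(x),\xi^u_t(x+v)\big)\le(1+\lambda)\int_0^tI_s(u)\,\psi_{t-s}(v)\,\mathrm ds.
\end{equation}
Taking $u=0$, we get
\begin{equation}\label{eq_I}
I_t(v)=\psi_t(v)+\Gamma_t(0,v)\le\psi_t(v)+(1+\lambda)\int_0^t\mathsf m_s\,\psi_{t-s}(v)\,\mathrm ds.
\end{equation}

\begin{lemma}\label{lemma_growth}
For large $d$, the first time $T$ at which $\mathsf m_T=n^4$ satisfies $d\le T\le n^{3/2}$.
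\end{lemma}
\begin{proof}
The lower bound follows from $\mathsf m_t\le e^{2t/n}$. For the upper bound, integrate the identity $\dot{\mathsf m}_t=(\lambda-1)\mathsf m_t-\lambda I_t(e_1)$ and insert~\eqref{eq_I}. Writing $\Phi$ for the integral in~\eqref{eq_psi_int}, we obtain, for $t\le n^{3/2}$ and large $d$,
$$\mathsf m_t\ge1-\lambda\Phi+\Big(\frac\theta n-\lambda(1+\lambda)\Phi\Big)\int_0^t\mathsf m_s\,\mathrm ds\ge\frac12+\frac{\theta-1}{2n}\int_0^t\mathsf m_s\,\mathrm ds.$$
Thus $\mathsf m_t\ge\frac12e^{(\theta-1)t/(2n)}$, which exceeds $n^4$ at $t=n^{3/2}$.
\end{proof}

Write $\mathsf m:=n^4$, so that $\sum_x\psi_s(x)=\mathsf m_s^2\le\mathsf m^2$ for $s\le T$. Consider the random walk kernel $\mathsf P(u,v):=\mathsf m^{-2}\psi_T(v-u)$ and its Green function $\mathsf G:=\sum_{i\ge0}\mathsf P^i$.

\begin{lemma}\label{lemma_green}
For large $d$ and all $r,s\le T$, we have $\sum_{v,u}\psi_r(v)\,\mathsf G(v,u)\,I_s(u)\le8T\mathsf m$.
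\end{lemma}
\begin{proof}
By~\eqref{eq_psi},~\eqref{eq_rw3} and Lemma~\ref{lemma_growth}, all entries of $\mathsf P$ are at most $e^{-n/4}$. The same then holds for $\mathsf P^i$, $i\ge1$.

The entries of $\mathsf P^i$ are also at most $C(n/i)^2$. To see this, note that the step distribution is invariant under permutations and sign changes of the coordinates. A step is non-zero with probability at least $1/2$, so any given coordinate of it is non-zero with probability at least $1/n$. Outside an event of probability $4e^{-i/(8n)}$, each of the first four coordinates therefore has at least $i/(2n)$ non-zero increments in $i$ steps. Given the absolute values of all coordinates of all steps, the signs are independent and uniform. A sum of $k$ non-zero numbers with independent uniform signs has no atom larger than $C/\sqrt k$~\cite{Erd45}. Applying this to each of the four coordinates proves the claim.

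The entries of $\sum_{i\ge1}\mathsf P^i$ are thus at most $\sum_{i\ge1}\min\{e^{-n/4},Cn^2/i^2\}\le Cne^{-n/8}\le\mathsf m^{-4}$. For $r,a\le T$, it follows that
$$\sum_{v,u}\psi_r(v)\,\mathsf G(v,u)\,\psi_a(u)\le(\psi_r*\psi_a)(0)+1\le e^{4(r+a)/n}p_{2\lambda(r+a)}(0)+1\le2,$$
where we used~\eqref{eq_rw3} and $r+a\le2n^{3/2}$. By~\eqref{eq_I}, the sum in the lemma is at most $2(1+3T\mathsf m)\le8T\mathsf m$.
\end{proof}

\begin{proof}[Proof of the upper bound on $\lambda_c$]
Let $Z_k$ be the number of sequences $0=x_0,x_1,\dots,x_k$ such that $(x_{i-1},(i-1)T)\leadsto(x_i,iT)$ for $1\le i\le k$. The marks in disjoint time intervals are independent, so $\E Z_k=\mathsf m^k$. Keeping track of the difference of two such sequences, we also get
$$\frac{\E[Z_k^2]}{\mathsf m^{2k}}=\big((\mathsf P+\mathsf C)^k\mathbf 1\big)(0)\le\sum_{j\ge0}\big((\mathsf G\mathsf C)^j\mathbf 1\big)(0),\qquad\text{where }\mathsf C:=\mathsf m^{-2}\,\Gamma_T.$$
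The inequality follows by expanding the power and using $\mathsf C\ge0$ and $\mathsf P\mathbf 1=\mathbf 1$.

Bound each factor $\mathsf C$ by~\eqref{eq_Gamma}. As $\psi_0$ is the point mass at the origin, every factor $\mathsf G$ then stands between some $\psi_r$ and some $I_s$, and Lemma~\ref{lemma_green} applies. The final factor $\psi_r$ has total mass at most $\mathsf m^2$. Hence
$$\big((\mathsf G\mathsf C)^j\mathbf 1\big)(0)\le\mathsf m^2\Big(\frac{3T}{\mathsf m^2}\cdot8T\mathsf m\Big)^j\le\mathsf m^2\Big(\frac{24}n\Big)^j.$$
For large $d$ this gives $\E[Z_k^2]\le2\mathsf m^2(\E Z_k)^2$. By the Cauchy--Schwarz inequality,
$$\Prob(\xi^0_{kT}\ne\varnothing)=\Prob(Z_k>0)\ge\frac1{2\mathsf m^2}\qquad\text{for all }k.$$
By \textbf{(A)}, $\nu_\lambda$ is non-trivial, so $\lambda_c(d)\le1+\theta/n$. This completes the proof of Theorem~\ref{thm_main}.
\end{proof}

\section{Proof of Theorem~\ref{thm_domination}: No domination by product measures of small density}\label{s_domination}

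Let $\lambda>\lambda_c(d)$, and write $\nu=\nu_\lambda$ and $\rho=\nu[\{0\}]>0$. If $\pi_p$ dominates $\nu$, then $\nu[A]\le p^{|A|}$ for all finite $A$. It is therefore enough to find finite sets $A_k$ such that
\begin{equation}\label{eq_goal}
\liminf_{k\to\infty}\nu[A_k]^{1/|A_k|}\ge p_0,
\end{equation}
with $p_0>0$ independent of $\lambda$ and $d$. We do this by showing that a single infection can fill a large set at a bounded cost per site.

\begin{proof}[Proof for $d\ge2$]
By stationarity, the right-hand side of~\eqref{eq_hierarchy} vanishes when $\rho_t(\cdot)$ is replaced by $\nu[\cdot]$. All terms of the double sum are non-negative, and we keep only those with $y\in A$. Let $\deg_A(x)$ be the number of neighbours of $x$ in $A$. Using $\deg_A(x)\le n$ and $\lambda\ge1$, we obtain
\begin{equation}\label{eq_remove}
\nu[A]\ge\frac1{2|A|}\sum_{x\in A}\frac{\deg_A(x)}n\,\nu[A\setminus\{x\}].
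\end{equation}

\noindent\textbf{Squares.} Suppose that $A$ has a rooted spanning tree made of lattice edges. Let $s(v)$ be the number of descendants of $v$, including $v$. By the hook length formula for trees~\cite[Section~5.1.4]{Knu98}, there are $|A|!/\prod_vs(v)$ ways to reduce the tree to its root by removing one leaf at a time. Iterating~\eqref{eq_remove} along these removals gives
\begin{equation}\label{eq_tree}
\nu[A]\ge\rho\,(2n)^{-|A|}\prod_{v\in A}s(v)^{-1}.
\end{equation}

We construct a spanning tree of $\Lambda_k:=\{0,\dots,2^k-1\}^2$, rooted at the origin, by recursion. Cover $\Lambda_k$ by four translates of the tree of $\Lambda_{k-1}$. Attach each of the three roots other than the origin to a neighbour in $\Lambda_k$ lying below it or to its left. Every parent lies below or to the left of its child, so every vertex has at most $2^{k+1}$ ancestors. The three attachments thus change $s(v)$ for at most $6\cdot2^k$ vertices, and always $s(v)\le4^k$.

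It follows that $H_k:=\sum_{v\in\Lambda_k}\log_4s(v)$ satisfies $H_0=0$ and $H_k\le4H_{k-1}+6k2^k$. Hence $H_k\le12\cdot4^k$. Regarding $\Lambda_k$ as a subset of $\Z^d$, we get from~\eqref{eq_tree}
\begin{equation}\label{eq_square}
\nu[\Lambda_k]\ge\rho\,(4^{-13}/d)^{|\Lambda_k|}.
\end{equation}

\noindent\textbf{Removing the dependence on $d$.} The hypercube $\{0,1\}^{d-2}$ is regular of degree $d-2$. It therefore has a subset $\mathcal D$, of relative size at most $\delta_d:=(1+\log(d-1))/(d-1)$, such that every other vertex has a neighbour in $\mathcal D$. This is~\cite[Theorem~1.2.2]{AS16}, and is trivial for $d=2,3$. For $k\ge1$ set
$$A_k:=\Lambda_k\times\{0,1\}^{d-2},\qquad A'_k:=\Lambda_k\times\mathcal D.$$
By \textbf{(C)}, $\nu[A'_k]\ge\nu[\Lambda_k]^{|\mathcal D|}$.

Remove the points of $A_k\setminus A'_k$ from $A_k$ in a uniformly random order. Let $\mathsf d(x)$ be the number of neighbours of $x$ still present when $x$ is removed. Iterating~\eqref{eq_remove},
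$$\nu[A_k]\ge2^{-|A_k|}\binom{|A_k|}{|A'_k|}^{-1}\nu[A'_k]\;\E\prod_{x\in A_k\setminus A'_k}\frac{\mathsf d(x)}n.$$
Each such $x$ has at least $d$ neighbours in $A_k$, at least one of which is in $A'_k$. So $\mathsf d(x)$ dominates a uniform variable on $\{1,\dots,d\}$, and $\E\log(\mathsf d(x)/n)\ge-\log(2e)$. By Jensen's inequality, $\nu[A_k]\ge(8e)^{-|A_k|}\nu[A'_k]$. With~\eqref{eq_square}, this gives
$$\liminf_{k\to\infty}\nu[A_k]^{1/|A_k|}\ge\frac1{8e}\,(4^{-13}/d)^{\delta_d}.$$
The right-hand side is bounded away from zero over $d\ge2$, which proves~\eqref{eq_goal}.
\end{proof}

\begin{proof}[Proof for $d=1$]
In this proof $\tau$ refers to the infection rate $\lambda_c=\lambda_c(1)$, and all constants are absolute. We claim that
\begin{equation}\label{eq_1d}
\tau_s(0)\ge c\,(1+s)^{-2}\quad\text{for }s\ge0,\qquad\tau_{r^3}(r)\ge c\,r^{-24}\quad\text{for }r\in\N.
\end{equation}
We use that $\tau_{s+s'}(x+x')\ge\tau_s(x)\tau_{s'}(x')$.

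The function $\E|\xi^0_s|$ is submultiplicative in $s$, so it is at least $1$ whenever the process survives. By continuity in the infection rate, it is at least $1$ at $\lambda_c$. By \textbf{(B)}, the sites with $|x|>C(1+s)$ contribute at most $1/2$ to it. Hence $\tau_s(x)\ge c/(1+s)$ for some $x$, and $\tau_{2s}(0)\ge\tau_s(x)^2$ gives the first bound.

For the second bound, put $t=r^3$ and $\delta=4/r^2$. Let $R_t$ be the rightmost infected site at time $t$ for the process with rate $\lambda_c+\delta$ started from $(-\infty,0]$. We use the following properties of the edge speed, due to Durrett~\cite{Dur80}; see~\cite[Section~VI.2]{Lig85}. The speed equals $\inf_t\E R_t/t$, it is non-negative at the critical point, and it increases at least as fast as the infection rate per edge. Thus $\E R_t\ge\delta t/2=2r$. Since $R_t$ is dominated by a Poisson variable of mean $Ct$, the Cauchy--Schwarz inequality gives $\Prob(R_t\ge r)\ge c/t^2$.

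On $\{R_t\ge r\}$, an infection path crosses the rectangle $[0,r]\times[0,t]$ from left to right. Consider the law of the marks in this rectangle at rate $\lambda_c+\delta$. Its density with respect to the law at rate $\lambda_c$ has second moment $\exp(rt\delta^2/\lambda_c)\le C$. By Cauchy--Schwarz again, the crossing has probability at least $c/t^4$ at rate $\lambda_c$.

So there are integers $0\le i\le j<t$ such that, with probability at least $c/t^6$, a crossing starts during $[i,i+1]$ and ends during $[j,j+1]$. By \textbf{(C)}, forbidding recovery marks on $\{0\}\times[i,i+1]$ and $\{r\}\times[j,j+1]$ costs at most a factor $e^{-2}$. Hence $\tau_{j+1-i}(r)\ge c/t^6$. The first bound in~\eqref{eq_1d} now gives $\tau_t(r)\ge c/t^8$, as claimed.

Finally, let $A_k:=\{0,\dots,2^k-1\}$ and $A_{k,j}:=A_k\cap2^j\Z$. For $j<k$ and $r=2^j$, start the process with rate $\lambda$ from $\nu$. Require that every $x\in A_{k,j+1}$ is initially infected and that $(x,0)$ is joined to both $(x,r^3)$ and $(x+r,r^3)$. By stationarity, monotonicity in $\lambda$, \textbf{(C)} and~\eqref{eq_1d},
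$$\nu[A_{k,j}]\ge\nu[A_{k,j+1}]\cdot\big(c\,2^{-30j}\big)^{2^{k-j-1}}.$$
Multiplying over $j$ gives $\nu[A_k]\ge\rho\,e^{-C2^k}$, and~\eqref{eq_goal} follows.
\end{proof}

\section{Appendix -- Proof of Lemma~\ref{lemma_rw}}

Let $\hat D:=\frac1d\sum_{i=1}^d\cos U_i$, where the $U_i$ are independent and uniform on $[-\pi,\pi]$. By Fourier inversion, $\|D^{*j}\|_\infty\le\E|\hat D|^j$. For fixed $k\in\N$, therefore,
\begin{equation}\label{eq_fourier}
\sum_{j\ge2k}\|D^{*j}\|_\infty\le2\,\E\frac{\hat D^{2k}}{1-\hat D^2}\le2\big(\E\hat D^{4k}\big)^{1/2}\big(\E(1-\hat D^2)^{-2}\big)^{1/2}\le\frac C{n^k}.
\end{equation}
Here $\E\hat D^{4k}\le Cd^{-2k}$ because $\hat D$ is an average of $d$ bounded, centred, independent variables. The function $u\mapsto(1-u^2)^{-2}$ is convex on $(-1,1)$. By Jensen's inequality, the last expectation is at most its value for $d=5$, which is finite.

The first bound in~\eqref{eq_rw1} follows from~\eqref{eq_fourier} with $k=1$. For the second, note that $D^{*2}(0)=1/n$ and $D^{*2}(x)\le2/n^2$ for $x\ne0$. Hence $\|D^{*3}\|_\infty\le3/n^2$, and~\eqref{eq_fourier} with $k=2$ handles the remaining terms.

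For the first bound in~\eqref{eq_rw2}, project the walk onto three coordinates, one of which attains $|x|$. The projection is a time change of simple random walk on $\Z^3$, which visits a given point at distance $|x|$ with probability at most $C/|x|$. The second bound follows from $h(x)\le\sum_{j\ge|x|_1}D^{*j}(x)$ and~\eqref{eq_fourier} with $k=8$.

Finally, the coordinates of the continuous-time walk are independent. With $u=t/n$,
$$p_t(0)=e^{-t}\Big(\sum_{k\ge0}\frac{u^{2k}}{(k!)^2}\Big)^d\le e^{-t+t^2/(4d)},\qquad\frac{p_t(e_1)}{p_t(0)}=\frac{\sum_ku^{2k+1}/(k!(k+1)!)}{\sum_ku^{2k}/(k!)^2}\le u.$$
This gives $p_t(0)\le e^{-3t/4}$ for $t\le d$. By Fourier inversion, $p_t(x)\le p_t(0)=\E e^{-t(1-\hat D)}$, which is non-increasing in $t$. This proves~\eqref{eq_rw3}.\qed

\end{document}
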